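# Quantum fluctuations reduce positional uncertainty in a symmetric convex trap by at most a fraction 6/π²

Claude

*Autonomous unpublished manuscript*

**Abstract.** At finite temperature, a quantum particle in a steep trap can be more localized than a classical one. How strong can this effect be? We prove that, for every even convex potential in one dimension and every thermal de Broglie wavelength $\Lambda$, the position variance is at least $1-6/\pi^2\approx0.392$ times its classical value. The peak of the position distribution is at most twice the classical peak. Both constants are optimal. We then turn to $V\propto x^n$ with even $n$, previously studied by simulation and at leading semiclassical order. For $n=2$ and $4$, the variance exceeds the classical value at every $\Lambda>0$. For every $n\ge6$, it is non-monotonic in $\Lambda$, and its minimum approaches the universal bound as $n\to\infty$. The proofs of the bounds rest on an exact equation relating the $\Lambda$ dependence of the density to the local pressure.

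## 1. Introduction

A classical particle in equilibrium has a position distribution $\rho_0\propto e^{-\beta V}$ that does not depend on its mass. A quantum particle has a distribution $\rho$ that does, through

$$\Lambda=\sqrt{\beta\hbar^2/(mL^2)},$$

where $\beta$ is the inverse temperature, $m$ the mass and $L$ the size of the trap. We denote the two variances by $\sigma_0^2$ and $\sigma^2(\Lambda)$.

Ikeda [1] compared them for $V\propto x^n$. His path-integral simulations, for exponents up to $20$, showed an increase with $\Lambda$ for $n=2,4$ and a dip below $\sigma_0^2$ for $n=6,10,20$. He explained the initial trend by the $O(\Lambda^2)$ correction and found the strongest suppression for hard walls. He also related the effect to the loss of free volume in quantum glass formers [2,3]. The expansion does not reach the bottom of the dip, and it cannot exclude a deeper dip for some other shape of the trap.

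How far, then, can quantum fluctuations localize a particle? Our main result answers this for all symmetric convex traps.

**Theorem 1.** *Let $V:\mathbb R\to(-\infty,\infty]$ be even, convex, finite near the origin, and tend to infinity as $|x|\to\infty$. At every temperature and every $\Lambda>0$,*

$$\text{(a)}\quad\sigma^2(\Lambda)\ge\Big(1-\frac6{\pi^2}\Big)\sigma_0^2,\qquad\qquad\text{(b)}\quad\max\rho\le2\max\rho_0 .$$

*Neither constant can be improved.*

For the model of [1], we also decide which exponents allow a reduction at any $\Lambda$.

**Theorem 2.** *Let $V\propto x^n$ with $n$ even.*

*(a) If $n=2$ or $4$, then $\sigma^2(\Lambda)>\sigma_0^2$ for all $\Lambda>0$.*

*(b) If $n\ge6$, then $\sigma^2(\Lambda)/\sigma_0^2$ decreases at small $\Lambda$, attains a minimum $r_n\in[1-6/\pi^2,1)$, and diverges as $\Lambda\to\infty$. Moreover, $r_n\to1-6/\pi^2$ as $n\to\infty$.*

Earlier inequalities control other combinations of fluctuations. The Falk–Bruch inequality [4] and thermal uncertainty relations [5] connect position and momentum fluctuations, and the momentum variance is never below its classical value [6]. The ground-state variance is bounded above in terms of the spectral gap [7]. Effective classical potentials [8,9] approximate $\rho$. We know of no earlier universal lower bound on $\sigma^2/\sigma_0^2$.

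We use three known tools: local force balance [10,11], log-concavity of the thermal kernel [12,13], and an inequality of Falk–Bruch type. The new step is to combine them at a value of $\Lambda$ where the variance is stationary.

Section 2 sets up the model, and Section 3 recalls two solvable cases. Section 4 derives exact relations for the local pressure. Theorem 1 is proved in Section 5 and Theorem 2 in Section 6. Section 7 discusses the scope of the results.

## 2. Settings

### 2.1. Model and nondimensionalization

We measure lengths in units of $L$ and absorb $\beta$ into $V$. The equilibrium state is $e^{-H}/Z$, where

$$H=\frac t2p^2+V(x),\qquad t=\Lambda^2,\qquad[x,p]=i .$$

Let $\psi_k$ be the real normalized eigenfunctions, $E_k$ the eigenvalues, and $q_k=e^{-E_k}/Z$. Then $\rho=\sum_kq_k\psi_k^2$ and $\sigma^2=\int x^2\rho$. Rescaling $x$ changes $t$ by a constant factor and leaves the ratios in the theorems unchanged.

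We often use Chebyshev's integral inequality. It says that two nondecreasing functions of one variable have nonnegative covariance under any probability measure.

### 2.2. Path integral formulation

Let $G_s(x,y)$ be the kernel of $e^{-sH}$, let $W$ be the standard Brownian bridge on $[0,1]$, and let an overbar denote the average over $s\in[0,1]$. The Feynman–Kac formula [14] reads

$$G_1(x,y)=\frac{e^{-(x-y)^2/2t}}{\sqrt{2\pi t}}\,F(x,y),\qquad F(x,y)=\mathbb E\,e^{-\overline{V((1-s)x+sy+\Lambda W_s)}}. \tag{1}$$

For convex $V$, the symmetric function $F$ is jointly log-concave [12,13]. In particular, $\rho$ is even and log-concave, so it is nonincreasing in $|x|$.

Separating the centre $R$ of a closed path from its shape $b=\Lambda(W-\overline W)$ gives

$$\operatorname{tr}\big(f(x)e^{-H}\big)=\frac1{\sqrt{2\pi t}}\int dR\;\mathbb E\Big[\overline{f(R+b)}\;e^{-\overline{V(R+b)}}\Big]. \tag{2}$$

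Here $\mathbb E\,\overline{b^2}=t/12$, and $\overline{V(R+b)}\ge V(R)$ by convexity.

### 2.3. Regular potentials

Call an even convex $V$ *regular* if it is smooth with polynomially bounded derivatives, grows at least quadratically, and has $V'(x)>0$ for $x>0$. By (1), $G_1$ is then a positive Schwartz function that depends smoothly on $t$ and on a prefactor multiplying $V$. This justifies the differentiations and integrations by parts below.

It suffices to prove the inequalities of Theorem 1 for regular potentials. Given $V$, convolve $\inf_y[V(y)+j|x-y|]$ with an even smooth probability density of support width $j^{-2}$, and add $x^2/j$. The resulting regular potentials converge to $V$ as $j\to\infty$, locally uniformly away from any hard walls. They share a lower bound $C_1|x|-C_2$ with $C_1>0$. Paths that touch a wall without crossing it have measure zero. Dominated convergence in (1) and (2) therefore applies to $\sigma^2$ and $\rho(0)$, and likewise to their classical values.

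## 3. Solvable Cases

### 3.1. Harmonic potential

For $V=kx^2$, one has $\sigma^2/\sigma_0^2=z\coth z>1$, with $z=\Lambda\sqrt{k/2}$ [1]. This is the case $n=2$ of Theorem 2.

### 3.2. Hard walls

For walls at $x=\pm1$, the classical values are $\rho_0=1/2$ and $\sigma_0^2=1/3$. As $\Lambda\to\infty$, only the ground state survives [1]:

$$\rho\to\cos^2\frac{\pi x}2,\qquad\sigma^2\to c:=\frac{1-\gamma}3,\qquad\gamma:=\frac6{\pi^2}. \tag{3}$$

The variance ratio tends to $1-\gamma$ and the peak ratio to $2$. Hence the constants in Theorem 1 cannot be improved.

## 4. Local Pressure

In Sections 4 and 5, $V$ is regular.

### 4.1. Force balance and lower bounds

Define the local pressure and its integral by

$$P=\frac t2\sum_kq_k\big(\psi_k'^2-\psi_k\psi_k''\big),\qquad\Theta=\int P=t\langle p^2\rangle .$$

The Schrödinger equation gives the force balance [10,11]

$$P'=-V'\rho . \tag{4}$$

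We need two lower bounds on $P$. First, $P=t\sum_kq_k\psi_k'^2-t\rho''/4$, so the Cauchy–Schwarz inequality gives

$$P\ge\frac t4\Big(\frac{\rho'^2}\rho-\rho''\Big). \tag{5}$$

Second, $ZP(x)=-t\,\partial_y^2G_1(x+y/2,x-y/2)|_{y=0}$. The function $F(x+y/2,x-y/2)$ is even and log-concave in $y$, so it is maximal at $y=0$. Equation (1) then gives $P\ge\rho$.

Together with (4), this yields

$$(Pe^V)'=V'e^V(P-\rho)\ge0\qquad(x>0). \tag{6}$$

Thus the ratio of the probability densities $P/\Theta$ and $\rho_0$ is nondecreasing in $|x|$. It follows that

$$\int x^2P\ge\Theta\sigma_0^2,\qquad P(0)\le\Theta\rho_0(0). \tag{7}$$

### 4.2. Dependence on the de Broglie wavelength

Set

$$w(x,y)=\frac1Z\int_0^1G_s(x,y)G_{1-s}(y,x)\,ds .$$

This kernel is symmetric and nonnegative.

Multiplying $H$ by a constant is the same as multiplying both $t$ and $V$ by it. Differentiate $\rho$ with respect to this constant, using Duhamel's formula for the contribution of $V$:

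$$\langle H\rangle\rho-\sum_kq_kE_k\psi_k^2=t\,\partial_t\rho+\langle V\rangle\rho-\int V(y)w(x,y)\,dy .$$

The Schrödinger equation also gives $P=t\rho''/4+2\sum_kq_k(E_k-V)\psi_k^2$. Since $\Theta=2\langle H-V\rangle$ and $\int w(x,y)\,dy=\rho(x)$, we obtain

$$2t\,\partial_t\rho=\frac t4\rho''+\Theta\rho-P+2\int[V(y)-V(x)]\,w(x,y)\,dy . \tag{8}$$

Multiply by $x^2$, integrate, and symmetrize the last term. It becomes

$$-\iint(x^2-y^2)[V(x)-V(y)]\,w(x,y)\,dx\,dy\le0 .$$

Therefore

$$2t\,\partial_t\sigma^2\le\frac t2+\Theta\sigma^2-\int x^2P . \tag{9}$$

### 4.3. Thermal uncertainty relation

We use the following inequality of Falk–Bruch type [4,5]:

$$\frac{4\sigma^2\Theta}t\ge\coth^2z,\qquad\text{where }z\coth z=\Theta . \tag{10}$$

To derive it, give each pair $j\ne k$ the weight $|x_{jk}|^2(q_j-q_k)(E_k-E_j)/t$. The weights are nonnegative and sum to one, because $[x,[H,x]]=t$. With $\zeta=|E_k-E_j|/2$, averaging with these weights gives

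$$\Theta=\mathbb E[\zeta\coth\zeta],\qquad4\sigma^2/t=\mathbb E[\zeta^{-1}\coth\zeta].$$

Hence $4\sigma^2\Theta/t\ge(\mathbb E\coth\zeta)^2$. As a function of $\zeta\coth\zeta$, the quantity $\coth\zeta$ has the increasing slope $-1/(\sinh\zeta\cosh\zeta-\zeta)$. It is therefore convex, and Jensen's inequality gives (10).

### 4.4. Small and large wavelengths

As $t\to0$, equations (1) and (2) give $\sigma^2\to\sigma_0^2$ and $\rho(0)\to\rho_0(0)$.

The function $\log Z$ is convex in $t$, with derivative $-\langle p^2\rangle/2$. Wide trial functions show that $E_0=o(t)$ as $t\to\infty$. Since $\log Z\ge-E_0$, we conclude that $\langle p^2\rangle\to0$. Consequently,

$$\sigma^2\ge\frac1{4\langle p^2\rangle}\to\infty,\qquad\rho(0)\le\sum_kq_k\|\psi_k'\|_2\le\langle p^2\rangle^{1/2}\to0 . \tag{11}$$

So if either inequality of Theorem 1 fails, it fails at a value of $t$ where its left side is stationary.

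## 5. Optimal Bounds

### 5.1. Peak density

Suppose $\partial_t\rho(0)=0$. At $x=0$, the last term of (8) is nonnegative, and (5) gives $-t\rho''(0)/4\le P(0)$. Thus

$$\Theta\rho(0)\le P(0)-\frac t4\rho''(0)\le2P(0)\le2\Theta\rho_0(0).$$

This proves Theorem 1(b).

### 5.2. Stationary points of the variance

At a stationary point of $\sigma^2$, equations (7) and (9) give $\sigma_0^2\le\sigma^2+t/(2\Theta)$. By the uncertainty principle, the right side is at most $3\sigma^2$. This already proves Theorem 1(a) with the constant $1/3$. The rest of this section obtains the optimal constant.

Rescale $x$ so that $\sigma_0^2=1/3$. Suppose, for a contradiction, that at some $t$

$$\partial_t\sigma^2=0,\qquad\sigma^2<c .$$

Define

$$u=\frac{\pi^2t}{4\Theta},\qquad d\nu(a)=\frac2\Theta\,aV'(a)\rho(a)\,da\quad(a>0).$$

By (4), every even function $f$ of polynomial growth satisfies

$$\frac1\Theta\int fP=\int\hat f\,d\nu,\qquad\hat f(a)=\frac1a\int_0^af .$$

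In particular, $\nu$ is a probability measure. Equations (7) and (9) become

$$0\le\int(a^2-1)\,d\nu<\gamma(u-1). \tag{12}$$

Hence $u>1$, and $4\sigma^2\Theta/t=\pi^2\sigma^2/u<\pi^2c<1.290$. At $z=1.375$ one has $\coth^2z>1.291$ and $z\coth z>1.56$. Equation (10) therefore implies

$$\Theta>1.56 . \tag{13}$$

We will derive the incompatible bound $\Theta<1.55$.

### 5.3. Comparison with the hard-wall ground state

We first construct a test function for which (5) is saturated by the state (3). Put $\theta=\pi x/2$ and $B=72/(\pi^2-6)$. In the construction, primes denote $\theta$ derivatives. Define

$$\eta=\Big(\frac52+\frac{11B}8-\frac{B\theta^2}4\Big)\sin\theta\cos\theta-B\theta\cos^2\theta+\frac B6\,\theta\Big(\theta^2-\frac{\pi^2}4\Big),$$

$$h=\frac1{\cos\theta}\Big(\frac\eta{\cos\theta}\Big)'\quad(|x|\le1),\qquad h=0\quad(|x|>1).$$

Direct differentiation gives

$$-\eta''/\cos\theta=(10+2B-B\theta^2)\sin\theta-2B\theta\cos\theta,$$

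and hence

$$-h''+4\tan\theta\,h'+4h=-\frac1{\cos\theta}\Big(\frac{\eta''}{\cos\theta}\Big)'=10-B\theta^2 . \tag{14}$$

**Boundary values.** Both $\eta$ and $\eta''$ vanish at $\theta=\pi/2$, so the expression for $h$ is analytic there. Its value at that point is

$$\tfrac13(\eta'+\eta''')=\tfrac13\Big[\tfrac{15}2-\tfrac5{48}(\pi^2-6)B\Big]=0 .$$

Equation (14) forces $h'=0$ there as well. At the origin,

$$h(0)=\frac52-\frac{3(\pi^2-9)}{\pi^2-6}<1.826 .$$

**Shape.** We claim that $h$ is nonnegative and convex as a function of $x^2\in[0,1]$.

The function $v=-h'$ vanishes at $\theta=0$ and $\pi/2$, and it solves

$$-v''+4\tan\theta\,v'+4(1+\sec^2\theta)v=2B\theta .$$

It cannot have a negative minimum. Thus $v\ge0$, and so $h\ge0$.

Next, the smooth even function $g=v/\theta\ge0$ solves

$$-g''+(4\tan\theta-2/\theta)g'+Ug=2B,\qquad U=4+4\sec^2\theta+4\tan\theta/\theta .$$

Since $U$ is increasing, $r=g'$ satisfies

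$$-r''+(4\tan\theta-2/\theta)r'+(U+4\sec^2\theta+2/\theta^2)r=-U'g\le0 .$$

We have $r(0)=0$. Also $r(\pi/2)\le0$, because $g\ge0=g(\pi/2)$. A positive interior maximum is impossible, so $r\le0$. As $dh/d(\theta^2)=-g/2$, the claim follows.

**Application.** We return to $x$ derivatives. Use $\rho'^2/\rho\ge2f\rho'-f^2\rho$ with $f=-\pi\tan(\pi x/2)$, and integrate by parts. The boundary terms vanish, and (14) gives

$$\int h\Big(\frac{\rho'^2}\rho-\rho''\Big)\ge\pi^2\int_{-1}^1\Big(\frac52-\frac{3x^2}{2c}\Big)\rho\,dx . \tag{15}$$

Equality holds for $\rho=\cos^2(\pi x/2)$, for which the bracket on the left equals $\pi^2/2$. This shows that $\int_0^1h\,dx=1$.

For the actual density, extending the last integral in (15) to $\mathbb R$ only lowers it. Since $\sigma^2<c$, the right side exceeds $\pi^2$. By (5), we get $\int\hat h\,d\nu>u$. Combining this with (12) eliminates $u$:

$$\int\Psi\,d\nu<0,\qquad\Psi(a)=a^2-1+\gamma\big(1-\hat h(a)\big). \tag{16}$$

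For $a\ge1$, we have $\hat h=1/a$. For $a\le1$, the function $\hat h(a)=\int_0^1h(as)\,ds$ is convex in $a^2$, so $\hat h\le1+0.826(1-a^2)$. Therefore

$$\Psi(a)\ge-1.503\,(1-a^2)\qquad(a\le1). \tag{17}$$

### 5.4. Reduction to classical quantities

Introduce four integrals that depend only on $V$:

$$K=\int_0^1xV'\,dx,\qquad J=\int_0^1x(1-x^2)V'\,dx,$$

$$\delta=\int_1^\infty e^{V(1)-V}dx,\qquad I=\int_1^\infty(3x^2-1)e^{V(1)-V}dx .$$

**The region $a>1$.** By (4),

$$\frac{\int_1^\infty\Psi\,d\nu}{\nu((1,\infty))}=\frac{\int_1^\infty(3x^2-1+\gamma)P\,dx}{P(1)+\int_1^\infty P\,dx}\ge M:=\frac{I+\gamma\delta}{1+\delta}. \tag{18}$$

To see the inequality, view the middle expression as an average of a nondecreasing function, which takes the value zero on an atom of mass $P(1)$ at $x=1$. By (6) and Chebyshev's inequality, replacing $P$ by $e^{-V}$ lowers this average.

**The region $a\le1$.** The density $\rho$ is even and nonincreasing in $|x|$. It is therefore a mixture of uniform densities on intervals $[-Y,Y]$, with $\mathbb EY^2=3\sigma^2<3c$. Consequently,

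$$4\int_0^1x\rho\,dx\le\mathbb EY\le\sqrt{3c},\qquad4\int_0^1x(1-x^2)\rho\,dx\le\sqrt{3c}\,\Big(1-\frac{3c}2\Big).$$

For the second bound, a single uniform density contributes $Y-Y^3/2$ if $Y\le1$ and $1/(2Y)$ otherwise. As a function of $Y^2$, this is concave on $[0,1]$ and decreasing afterwards. It thus lies below its tangent at $Y^2=3c$, which has positive slope.

Now $V'$ is nondecreasing and $\rho$ is nonincreasing on $[0,1]$. Apply Chebyshev's inequality with the probability densities $2x$ and $4x(1-x^2)$. Since $3c=0.39207\ldots$, we obtain

$$\nu((0,1])\le\frac{0.627K}\Theta,\qquad\int_0^1(1-a^2)\,d\nu\le\frac{1.007J}\Theta . \tag{19}$$

Equations (16)–(18) give

$$M\big[1-\nu((0,1])\big]<1.503\int_0^1(1-a^2)\,d\nu .$$

Inserting (19), we arrive at

$$\Theta<0.627K+1.514\,\frac JM . \tag{20}$$

### 5.5. A classical inequality

It remains to bound the right side of (20) for a regular $V$ with $\sigma_0^2=1/3$.

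**Step 1: a lower bound on $I$.** The condition $\int_0^\infty(3x^2-1)e^{-V}dx=0$ and an integration by parts give

$$I=\int_0^1x(1-x^2)V'e^{V(1)-V}dx .$$

Change variables to $\kappa=\int_x^1x'V'(x')\,dx'\in[0,K]$, and set $y(\kappa)=1-x^2$ and $\epsilon=1/V'(1)$. Since $dy/d\kappa=2/V'(x)$, the function $y$ is convex. It satisfies $y(0)=0$, $y(K)=1$ and $dy/d\kappa\ge2\epsilon$. As $J=\int_0^Ky\,d\kappa$, we get

$$\epsilon K^2\le J\le K/2 . \tag{21}$$

With $j(\kappa)=\int_0^\kappa y$, we also have

$$V(1)-V=\int_0^\kappa(1-y)^{-1/2}d\kappa'\ge\kappa+j/2 .$$

Hence $I\ge\int_0^Ky\,e^\kappa(1+j/2)\,d\kappa$. Apply Chebyshev's inequality first with weight $y$, to $e^\kappa$ and $1+j/2$. Then apply it with weight $\kappa$, to $y/\kappa$ and $e^\kappa$. The result is

$$I\ge J\Big(1+\frac J4\Big)\mathcal E(K),\qquad\mathcal E(K)=\int_0^12s\,e^{Ks}ds . \tag{22}$$

We will need the value $\mathcal E(4/3)=\frac98(1+e^{4/3}/3)>2.54$.

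**Step 2: $K<4/3$.** Convexity gives $V(x)-V(1)\ge(x-1)/\epsilon$, so $I\le2\epsilon+6\epsilon^2+6\epsilon^3$. If $K\ge4/3$, then (21) gives $\epsilon\le3/8$, while (21) and (22) give $I/\epsilon\ge4.5+2\epsilon$. Together these require

$$2.5\le4\epsilon+6\epsilon^2\le2.35,$$

which is false.

**Step 3: $1/M\le1/I+1/5$.** Write $I=\mu\delta$. Since $\gamma>0.6$, it suffices to show that $\delta\mu(4.4-\mu)\le3$. This is trivial for $\mu\ge4.4$.

Because $e^{V(1)-V}\le1$ for $x\ge1$, we have $I\ge\int_1^{1+\delta}(3x^2-1)\,dx$. Thus $\delta\le(\mu-2)/3$. For $\mu<4.4$,

$$\delta\mu(4.4-\mu)\le\frac{4.4}3(\mu-2)(4.4-\mu)\le\frac{4.4}3\times1.44<3 .$$

**Step 4: conclusion.** By (22) and Step 3, the right side of (20) is at most

$$\Phi(K,J)=0.627K+1.514\left[\frac1{(1+J/4)\,\mathcal E(K)}+\frac J5\right].$$

This is convex in $J$, so by (21) it is enough to consider $J=0$ and $J=K/2$.

The function $1/\mathcal E$ is positive and decreasing. It is also convex, because $\mathcal E''\le\mathcal E'$ and $\mathcal E'\ge\frac23\mathcal E$ imply $\mathcal E\mathcal E''\le2\mathcal E'^2$. A product of positive, decreasing, convex functions is convex. Hence both $\Phi(K,0)$ and $\Phi(K,K/2)$ are convex in $K$.

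By Step 2, only three values need checking:

$$\Phi(0,0)=1.514,\qquad\Phi(\tfrac43,0)<1.44,\qquad\Phi(\tfrac43,\tfrac23)<1.038+0.511<1.55 .$$

Thus (20) gives $\Theta<1.55$, which contradicts (13). This proves Theorem 1(a). ∎

## 6. Power-Law Potentials

After rescaling $x$, we may take $V=x^n$.

### 6.1. Enhancement for n = 4

Fix the shape $b$ in (2), and write $m_k=\overline{b^k}$. Since $m_1=0$, the conditional density of $R$ is proportional to

$$\exp(-R^4-6m_2R^2-4m_3R).$$

The observable is $\overline{(R+b)^2}=R^2+m_2$.

Let $\langle\cdot\rangle_\alpha$ denote the average with weight $e^{-R^4-\alpha R^2}$, where $\alpha\ge0$, and put $S(\alpha)=\langle R^2\rangle_\alpha$. Symmetrizing in $R$ turns the linear term into a factor $\cosh(4m_3R)$, which is nondecreasing in $R^2$. The conditional mean of the observable is therefore at least $S(6m_2)+m_2$.

Integration by parts gives

$$\big\langle R^2(4R^2+2\alpha)\big\rangle_\alpha=1,\qquad\big\langle R^4(4R^2+2\alpha)\big\rangle_\alpha=3S(\alpha).$$

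The first identity implies $\langle R^4\rangle_\alpha\le1/4$. Under the additional weight $R^2$, the functions $R^2$ and $4R^2+2\alpha$ have strictly positive covariance. The two identities then imply $\langle R^4\rangle_\alpha<3S^2$. Hence

$$-S'(\alpha)=\langle R^4\rangle_\alpha-S^2<\tfrac23\langle R^4\rangle_\alpha\le\tfrac16 .$$

It follows that $S(6m_2)+m_2>S(0)=\sigma_0^2$ for every nonconstant path. Averaging over shapes proves Theorem 2(a).

### 6.2. Non-monotonicity for n ≥ 6

Since $\overline{V(R+b)}\ge V(R)$, the integrals in (2) can be differentiated in $\Lambda$ to any order. They are even in $\Lambda$. The semiclassical formula of [1] is therefore a Taylor expansion:

$$\sigma^2=\sigma_0^2+\frac{C(n)}{24}\Lambda^2+O(\Lambda^4),\qquad C(n)=3-n+\frac{n-1}3\,\frac{\Gamma(1+3/n)\,\Gamma(1-1/n)}{\Gamma(1+1/n)^2}.$$

For $n\ge6$, the last fraction is less than $1.13/0.88^2<3/2$. Thus $C(n)<(5-n)/2<0$, and the variance initially decreases. By (11), it later diverges. It therefore attains a minimum $r_n\sigma_0^2$ with $r_n<1$, and Theorem 1 gives $r_n\ge1-\gamma$.

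At fixed $\Lambda$, dominated convergence in (2) shows that $\sigma^2/\sigma_0^2$ tends to its hard-wall value as $n\to\infty$. Letting $\Lambda\to\infty$ afterwards and using (3), we get $\limsup_nr_n\le1-\gamma$. This proves Theorem 2(b). ∎

## 7. Summary and Discussions

We have shown that, in a symmetric convex trap on the line, quantum fluctuations remove at most a fraction $6/\pi^2\approx61\%$ of the classical position variance. The hard-wall ground state sets this limit among all such traps and all wavelengths. For $V\propto x^n$ with even $n$, a reduction occurs at some wavelength exactly when $n\ge6$.

If $1/\max\rho$ is taken as the free volume of the particle, Theorem 1(b) says that quantum fluctuations can at most halve it. This limits the single-particle mechanism that [1] proposed as a picture of quantum glass formation. It does not by itself bound a many-body transition density.

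Convexity cannot simply be dropped. Consider a central box of width $2$ and two boxes of width $1$, placed symmetrically far away. The classical variance is arbitrarily large, whereas the quantum variance tends to $c$ as $\Lambda\to\infty$.

The restriction to one dimension is also essential. For the rhombus $|x|+|y|/\varepsilon<1$, the transverse kinetic energy bounds the lowest Dirichlet eigenvalue below by $\pi^2\langle(1-|x|)^{-2}\rangle/(4\varepsilon^2)$. An inscribed rectangle bounds it above by $(1+o(1))\pi^2/(4\varepsilon^2)$. The ground state thus concentrates at the origin as $\varepsilon\to0$, while the classical variance of $x$ stays fixed.

Two features of the simulations in [1] are not proved here: that $\sigma^2$ is monotonic for $n=4$, and that it has only one local minimum for $n\ge6$. Whether Theorem 1 extends to asymmetric convex potentials also remains open.
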